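\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Twists over \'etale groupoids and uniform property $\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simple nuclear C*-algebra with a C*-diagonal and a trace need not have uniform property $\Gamma$. In fact, the twisted algebras of the free minimal actions of an infinite amenable group with the uniform Rokhlin property all have uniform property $\Gamma$ if and only if the group is not locally finite. We also construct a minimal, amenable, topologically principal \'etale groupoid whose untwisted C*-algebra fails the property.
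\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countably infinite amenable group acting freely and minimally on a compact metrizable space $X$. We write $(g,x)$ for the arrow from $x$ to $gx$ in the groupoid $G\ltimes X$. A twist over this groupoid, in the sense of \cite{k}, amounts to a Hermitian line bundle $L$ over $G\ltimes X$ with a continuous, associative, unitary multiplication
\[
L_{(g,hx)}\otimes L_{(h,x)}\longrightarrow L_{(gh,x)}.
\]
We let $L_g$ be the line bundle over $X$ with fibers $L_{(g,x)}$. The twists that come from continuous $2$-cocycles are those for which every $L_g$ is trivial. Completing the convolution algebra $C_c(G\ltimes X;L)$ of compactly supported sections gives a C*-algebra $A=C^*(G\ltimes X;L)$. It is simple, separable, unital and nuclear, and it contains $C(X)$ as a C*-diagonal (see \cite{k}, \cite{r}, \cite{ta}). Its tracial states are the functionals $\mu\circ\Phi$, where $\mu$ is an invariant probability measure and $\Phi:A\to C(X)$ is the conditional expectation.

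Now let $A$ be any separable unital C*-algebra whose set $T(A)$ of tracial states is nonempty, and put $\|a\|_{2}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$. Given a free ultrafilter $\omega$, let $A^\omega$ be the algebra of bounded sequences in $A$ modulo those with $\lim_\omega\|a_n\|_2=0$. A \emph{limit trace} on $A^\omega$ is one of the form $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ with $\tau_n\in T(A)$. The algebra $A$ has \emph{uniform property $\Gamma$} if for each $m$ there are projections $p_1,\dots,p_m\in A^\omega\cap A'$ with sum $1$ such that
\[
\tau(p_ia)=\tfrac1m\,\tau(a)
\]
for all $a\in A$ and all limit traces $\tau$. This property was introduced in \cite{cetww} and \cite{cetw}, and it has become a main tool in the structure theory of nuclear C*-algebras.

Kerr and Szab\'o \cite{ks} proved it for crossed products of free actions with the small boundary property. Elliott and Niu \cite{en} have shown that in the presence of small boundaries a twist disappears from the tracial completion. Without small boundaries, Vaccaro \cite{va} obtained uniform property $\Gamma$ from stable rank one and a tracial form of locally finite nuclear dimension. On the other hand, Toms \cite{t} recently constructed a simple nuclear algebra without it, using bundles over Grassmannians. These results leave the question whether a Cartan subalgebra forces uniform property $\Gamma$ on a simple nuclear C*-algebra with traces.

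Our first purpose is to answer this question in the negative and to determine the groups for which a twist can cause the failure. Recall from \cite{n1} that the action has the \emph{uniform Rokhlin property} if for every finite set $F\subset G$ and every $\eta>0$ there are finitely many finite sets $S_j\subset G$ and open sets $U_j\subset X$ such that the sets $gU_j$, $g\in S_j$, are pairwise disjoint and
\begin{equation}\label{urp}
|\{g\in S_j: Fg\subset S_j\}|>(1-\eta)|S_j|,\qquad
\mu\Big(\bigcup_jS_jU_j\Big)>1-\eta
\end{equation}
for every invariant probability measure $\mu$. Theorem \ref{positive} shows that for such an action $C^*(G\ltimes X;L)$ has uniform property $\Gamma$ whenever $G$ is not locally finite or $L$ comes from a cocycle. Theorem \ref{negative} gives, for \emph{every} countably infinite locally finite group, such an action and a twist of order two whose algebra does not have uniform property $\Gamma$. The resulting dichotomy is Corollary \ref{dichotomy}.

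Our second purpose is to remove the twist. Theorem \ref{untwisted} produces a minimal, amenable, topologically principal, Hausdorff \'etale groupoid whose ordinary C*-algebra does not have uniform property $\Gamma$. Its isotropy groups have order at most two. We do not decide whether an untwisted example can be principal, or whether the uniform Rokhlin property can be omitted from Theorem \ref{positive}.

Section 2 follows the route of Kessinger and Toms \cite{kt}, from a subquadratic dimension estimate to real rank zero of $A^\omega$, and from there to uniform property $\Gamma$. For the last step we use a theorem of OpenAI \cite{o}, which extends one of Vaccaro \cite{va}. The inductive systems of Section 3 combine the two constructions of Villadsen \cite{v1}, \cite{v2}. The idea of obstructing uniform property $\Gamma$ by a characteristic class whose degree is quadratic in the rank is due to Toms \cite{t}. Groupoid models for inductive limits were developed by Li \cite{l}, and the isotropy in Section 4 imitates that of the allosteric actions of Joseph \cite{j}. Section 5 contains some examples.

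\section{Dimension Calculations}

For $d\geq1$ put
\[
T_d=\{g\in G: L_g\text{ embeds in }X\times\mathbf C^d\}.
\]
These sets are symmetric, contain the identity and increase with $d$. Their union is $G$, because $X$ is compact. If a matrix algebra is assembled from arrows labelled by a single $T_d$, then a sparse matrix in it depends on a number of parameters that is only linear in its size. The first lemma exploits this.

\begin{lemma}\label{generic}
Let $(\Lambda_g)_{g\in C}$ be a finite family of Hermitian line bundles over a space $U$. Suppose there is a tree with vertex set $C$ such that $\Lambda_h\otimes\Lambda_g^*$ embeds in $U\times\mathbf C^d$ whenever $g$ and $h$ are adjacent. Let $a$ be a continuous self-adjoint endomorphism of $\bigoplus_g\Lambda_g$ whose entries vanish outside a symmetric set $R\subset C\times C$. Then for each $\delta>0$ there is a continuous self-adjoint endomorphism $k$ with $\|k\|\leq\delta$ and
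\[
\dim\ker(a(x)+k(x))\leq(2d|C|+|R|)^{1/2},\qquad x\in U.
\]
\end{lemma}

\begin{proof}
Choose a root $o$ and orient the edges away from it. The embeddings, which we may take to be isometric, define a continuous map from $U$ to $P=(\mathbf{CP}^{d-1})^{|C|-1}$, with one factor for each edge. Let $F_g$ be the tensor product of the tautological bundles belonging to the edges on the path from $o$ to $g$, and put $F=\bigoplus_gF_g$. The pull back of $F_g$ is $\Lambda_g\otimes\Lambda_o^*$. Hence the pull back of $\End F$ is $\End(\bigoplus_g\Lambda_g)$.

Let $W$ be the total space of the bundle over $P$ of self-adjoint endomorphisms of $F$ with entries in $R$. It is a smooth manifold of dimension at most $2d|C|+|R|$. Over $W$ the bundle $F$ has a tautological self-adjoint endomorphism $s$, and $a$ is the pull back of $s$ under a continuous map $U\to W$.

The Hermitian matrices whose kernel has dimension exactly $r$ form a unitarily invariant submanifold of codimension $r^2$. By the transversality theorem there is a smooth self-adjoint endomorphism $s'$ over $W$, with $\|s'-s\|\leq\delta$, that is transverse to each of the corresponding submanifolds of the bundle of self-adjoint endomorphisms. It misses those for which $r^2>\dim W$. Take $k$ to be the pull back of $s'-s$.
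\end{proof}

For a self-adjoint element $c$ and a tracial state $\tau$, let $\nu_{\tau,c}$ be the spectral measure of $c$ with respect to $\tau$.

\begin{lemma}\label{perturb}
Suppose the action has the uniform Rokhlin property and some $T_d$ generates an infinite subgroup of $G$. Let $a\in C_c(G\ltimes X;L)$ be a self-adjoint contraction and let $\delta,\eta\in(0,1)$. Then there are self-adjoint elements $a',c\in C^*(G\ltimes X;L)$ such that
\[
\|a'\|\leq1,\qquad\|a-a'\|_2^2\leq8\eta,\qquad\|c-a'\|\leq\delta,
\]
and $\nu_{\tau,c}(\{0\})\leq3\eta$ for every tracial state $\tau$.
\end{lemma}

\begin{proof}
Let $K$ be a finite symmetric set containing the identity such that $a$ is supported on $K\times X$. Enlarge $d$ so that $K\subset T_d$, and choose $n$ with $2d+|K|\leq\eta^2n$. There is a finite symmetric set $K'$, with $K\subset K'\subset T_d$, that generates a group with at least $n$ elements. Then $F=(K')^n$ has at least $n$ elements.

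Choose $S_j$ and $U_j$ as in (\ref{urp}). The measure of an open set is lower semicontinuous on the compact set of invariant probability measures. Exhausting $U_j$ by relatively compact open subsets, we therefore find $f_j\in C_c(U_j)$ with $0\leq f_j\leq1$ such that the sets $D_j=f_j^{-1}(1)$ satisfy $\mu(\bigcup_jS_jD_j)>1-\eta$ for all invariant $\mu$. Put
\[
\Omega=\bigcup_j\{gx: x\in D_j,\ Fg\subset S_j\}.
\]
By invariance, $\mu(\Omega)\geq(1-\eta)^2$.

Join $g,h\in S_j$ when $hg^{-1}\in K'$, and call the connected components of the resulting graph \emph{cells}. A cell is understood to remember its index $j$. If $Fg\subset S_j$, then the cell of $g$ contains $Fg$, so it contains $Kg$ and has at least $n$ elements. For a cell $C\subset S_j$ define $q_C\in C(X)$ by $q_C(gx)=f_j(x)$ for $g\in C$ and $x\in U_j$, and $q_C=0$ elsewhere. These are orthogonal positive contractions, so
\[
a'=\sum_Cq_Caq_C
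\]
is a self-adjoint contraction. The sections $a$ and $a'$ agree on all arrows with source in $\Omega$. Thus $\Phi((a-a')^2)$ vanishes on $\Omega$. It is at most $4$ elsewhere, and so $\|a-a'\|_2^2\leq8\eta$.

For a cell $C\subset S_j$ let $E_C$ be the restriction of $\bigoplus_{g\in C}L_g$ to $U_j$. Multiplication identifies $L_{(hg^{-1},gx)}$ with $\Hom(L_{(g,x)},L_{(h,x)})$. This gives an embedding $\iota_C$ into $C^*(G\ltimes X;L)$ of the C*-algebra of sections of $\End E_C$ that vanish wherever $f_j$ does. Different cells give orthogonal ranges, and for $\tau=\mu\circ\Phi$ we have
\begin{equation}\label{trace}
\tau(\iota_C(b))=\int_{U_j}\operatorname{Tr}b(x)\,d\mu(x).
\end{equation}
Moreover $q_Caq_C=\iota_C(f_j^2a_C)$, where the $(h,g)$ entry of $a_C(x)$ is $a(hg^{-1},gx)$. This entry vanishes unless $hg^{-1}\in K$.

If $h=sg$ with $s\in K'$, then $L_h\otimes L_g^*$ is a pull back of $L_s$, so it embeds in a trivial bundle of rank $d$. Lemma \ref{generic} therefore applies to a spanning tree of $C$. It gives $k_C$ with $\|k_C\|\leq\delta$ and
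\[
\dim\ker(a_C(x)+k_C(x))\leq\big((2d+|K|)|C|\big)^{1/2}.
\]
The right side is at most $\eta|C|$ when $|C|\geq n$. Put $c=\sum_C\iota_C(f_j^2(a_C+k_C))$. Then $\|c-a'\|\leq\delta$, and (\ref{trace}) yields
\begin{align*}
1-\nu_{\tau,c}(\{0\})=\lim_{r\to\infty}\tau(|c|^{1/r})
&\geq(1-\eta)\sum_{|C|\geq n}|C|\,\mu(D_j)\\
&\geq(1-\eta)\mu(\Omega)\geq1-3\eta.\qedhere
\end{align*}
\end{proof}

We need the following result \cite[Theorem 1.1]{o}. \emph{If $A$ is simple, separable, unital, infinite dimensional, nuclear and stably finite, with $T(A)\neq\emptyset$, and if $A^\omega$ has real rank zero, then $A$ has uniform property $\Gamma$.} It is stated there for the ultrapower of the uniform tracial completion of $A$. That ultrapower equals $A^\omega$, since the unit ball of $A$ is $\|\cdot\|_2$-dense in the unit ball of the completion.

\begin{theorem}\label{positive}
Let a countably infinite amenable group $G$ act freely and minimally on a compact metrizable space $X$, with the uniform Rokhlin property. Let $L$ be a twist for which some $T_d$ generates an infinite subgroup. Then $A=C^*(G\ltimes X;L)$ has uniform property $\Gamma$. The hypothesis on $L$ holds if $G$ is not locally finite, and also if $L$ comes from a continuous $2$-cocycle.
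\end{theorem}

\begin{proof}
The algebra $A$ is simple and has a tracial state, so it is stably finite. By the result just quoted, it suffices to approximate a self-adjoint contraction $x\in A^\omega$ by invertible self-adjoint elements. Represent $x$ by self-adjoint contractions $a_n\in C_c(G\ltimes X;L)$ and fix $\delta\in(0,1)$. Apply Lemma \ref{perturb} to $a_n$, with $\eta_n\to0$, to get $a_n'$ and $c_n$. The sequence $(a_n')$ also represents $x$.

The functions $\tau\mapsto\nu_{\tau,c_n}([-\beta,\beta])$ are upper semicontinuous on $T(A)$, and they decrease to a function bounded by $3\eta_n$ as $\beta$ decreases to $0$. By compactness there is $\beta_n>0$ with $\nu_{\tau,c_n}([-\beta_n,\beta_n])<4\eta_n$ for all $\tau$. Put $b_n=h_n(c_n)$, where
\[
h_n(t)=t+\delta\max(-1,\min(1,t/\beta_n)).
\]
Then $\|b_n-a_n'\|\leq2\delta$ and $\nu_{\tau,b_n}((-\delta,\delta))<4\eta_n$ for all $\tau$. Consequently $b=(b_n)\in A^\omega$ is annihilated by every continuous function supported in $(-\delta,\delta)$. So $b$ is invertible, and $\|b-x\|\leq2\delta$.

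If $G$ is not locally finite, some finite subset generates an infinite group, and this subset lies in some $T_d$. If $L$ comes from a cocycle, then $T_1=G$.
\end{proof}

\section{Locally Finite Groups}

Over a locally finite group the bundles $L_g$ may become complicated faster than the finite subgroups grow. We begin with the characteristic class computation that makes use of this freedom.

Fix integers $m_k\geq2$ for $k\geq0$, and put
\[
M_0=1,\qquad M_{k+1}=m_kM_k,\qquad N_k=2M_kM_{k+1}.
\]
Define compact spaces by
\[
Y_0=[0,1],\qquad Y_{k+1}=(Y_k\times\mathbf{RP}^{N_k})^{m_k}.
\]
For $1\leq i\leq m_k$ let $\lambda_{k,i}:Y_{k+1}\to Y_k$ be the projection onto the $i$th copy of $Y_k$. Let $\gamma_{k,i}$ be the pull back to $Y_{k+1}$ of the tautological Euclidean line bundle over the $i$th copy of $\mathbf{RP}^{N_k}$. We define a Hermitian bundle $E_k$ of rank $M_k$ over $Y_k$, and an endomorphism $\Delta_k$ of it, by $E_0=Y_0\times\mathbf C$, $\Delta_0(t)=t$, and
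\[
E_{k+1}=\bigoplus_{i=1}^{m_k}\lambda_{k,i}^*E_k\otimes\gamma_{k,i},\qquad
\Delta_{k+1}=\bigoplus_{i=1}^{m_k}\lambda_{k,i}^*\Delta_k\otimes1.
\]
Tensor products with real line bundles are taken over $\mathbf R$.

\begin{lemma}\label{coincide}
If $e$ is a continuous endomorphism of $E_l$ with $0\leq e\leq1$, then $e(y)=\Delta_l(y)$ for some $y\in Y_l$.
\end{lemma}

\begin{proof}
Let $I$ be the set of words $w=(i_{l-1},\dots,i_0)$ with $1\leq i_k\leq m_k$. Call $v=(i_{l-1},\dots,i_k)$, where $0\leq k<l$, the \emph{segment} of $w$ of height $k$. Unwinding the definitions gives $Y_l=B\times[0,1]^I$, where $B$ is a product with one factor $\mathbf{RP}^{N_k}$ for each segment of height $k$. Further, $E_l=\bigoplus_w\ell_w\otimes\mathbf C$, where $\ell_w$ is the tensor product of the tautological bundles belonging to the segments of $w$. The endomorphism $\Delta_l(b,t)$ is diagonal, with entries $t_w$.

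Order $I$ in any way. The entries of $e$ above the diagonal form a section $s$, over $Y_l$, of the pull back of the real vector bundle
\[
F=\bigoplus_{w<w'}\ell_w\otimes\ell_{w'}\otimes\mathbf C
\]
over $B$. The ring $H^*(B,\mathbf Z/2)$ is the polynomial ring on variables $x_v$, one for each segment, modulo the monomials $x_v^{N_k+1}$, where $k$ is the height of $v$. Let $u_w$ be the sum of the $x_v$ over the segments of $w$. The top Stiefel-Whitney class of $F$ is
\begin{equation}\label{sw}
\prod_{w<w'}(u_w+u_{w'})^2.
\end{equation}

We claim that this class is not zero. Order the variables so that those of greater height are larger, and order monomials lexicographically. Suppose $w$ and $w'$ first differ in the letter $i_k$. Their common segments cancel in $u_w+u_{w'}$, so the leading term is $x_v$, where $v$ is the segment of height $k$ of one of the two words. A given segment $v$ of height $k$ can arise in this way from at most $M_k(M_{k+1}-M_k)$ pairs. The exponent of $x_v$ in the leading monomial of the polynomial (\ref{sw}) is therefore at most $N_k$. That monomial survives in the quotient, which proves the claim.

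The diagonal entries of $e$ define a map $f:Y_l\to[0,1]^I$. Put $Q=[-1,2]^I$ and let $r:Q\to[0,1]^I$ be a retraction. Consider the section
\[
(b,t)\longmapsto\big(s(b,r(t)),\ t-f(b,r(t))\big)
\]
of $F\oplus\mathbf R^I$ over $B\times Q$. On $B\times\partial Q$ the linear homotopy from this section to $(0,t)$ has no zeros, since $\partial Q$ misses the convex set $[0,1]^I$. Its relative Euler class in $H^*(B\times Q,B\times\partial Q;\mathbf Z/2)$ is thus the product of (\ref{sw}) with the generator of $H^{|I|}(Q,\partial Q;\mathbf Z/2)$. This is nonzero, so the section vanishes at some point $(b,t)$. At that point $t\in[0,1]^I$, $s(b,t)=0$ and $f(b,t)=t$, which says that $e(b,t)=\Delta_l(b,t)$.
\end{proof}

The next lemma carries this coincidence to an inductive limit. We write $C(Y,\End V)$ for the C*-algebra of continuous endomorphisms of a Hermitian bundle $V$ over $Y$.

\begin{lemma}\label{limit}
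Let $A$ be a separable unital C*-algebra that is the closure of an increasing union of C*-subalgebras $A_k$ containing the unit. Let $a\in A_0$ be a positive contraction and let $\varepsilon>0$. Suppose there are Hermitian bundles $V_k$ over $Y_k$ and unital $*$-homomorphisms $\rho_k:A_k\to C(Y_k,\End V_k)$ such that:
\begin{enumerate}
\item $V_0=E_0$ and $\rho_0(a)=\Delta_0$;
\item $\bigoplus_{i=1}^{m_k}\lambda_{k,i}^*V_k\otimes\gamma_{k,i}$ is a subbundle of $V_{k+1}$, on which $\rho_{k+1}(b)$ acts as $\bigoplus_i\lambda_{k,i}^*\rho_k(b)\otimes1$ for every $b\in A_k$;
\item $M_k\geq(1-\varepsilon)\rank V_k$ for all $k$.
\end{enumerate}
Then for every positive contraction $e\in A$ there is $\tau\in T(A)$ with
\begin{equation}\label{close}
\tau((e-a)^2)\leq2\varepsilon.
\end{equation}
If $\varepsilon<1/8$, then $A$ does not have uniform property $\Gamma$.
\end{lemma}

\begin{proof}
By induction, $E_l$ is a subbundle of $V_l$ on which $\rho_l(a)$ acts as $\Delta_l$. Suppose first that $e\in A_k$, and let $l\geq k$. Apply Lemma \ref{coincide} to the compression of $\rho_l(e)$ to $E_l$. We get a point $y$ at which the self-adjoint contraction $z=\rho_l(e-a)(y)$ satisfies $PzP=0$, where $P$ is the projection onto $E_l(y)$. For the normalized trace on $\End V_l(y)$ we then have
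\[
\tr(z^2)=\tr((1-P)z^2)+\tr(Pz(1-P)z)\leq2\tr(1-P)\leq2\varepsilon.
\]
So $A_l$ has a tracial state satisfying (\ref{close}). Extend these to states of $A$ and take a cluster point as $l\to\infty$. It is a tracial state satisfying (\ref{close}). The case of a general $e$ follows by norm approximation and the compactness of $T(A)$.

Suppose $A$ has uniform property $\Gamma$. Then there is a projection $p\in A^\omega$ with $\tau(pb)=\tau(b)/2$ for all $b\in A$ and all limit traces $\tau$. Represent $p$ by positive contractions $e_n$, choose $\tau_n$ for $e_n$ as in (\ref{close}), and let $\tau$ be the associated limit trace. Then
\[
2\varepsilon\geq\tau((p-a)^2)=\tfrac12-\tau(a)+\tau(a^2)\geq\tfrac14,
\]
so $\varepsilon\geq1/8$.
\end{proof}

For minimality we need some points at which to evaluate. The maps $\lambda_{k,1}$ are surjective. Choose a sequence in $\varprojlim(Y_k,\lambda_{k,1})$ all of whose tails are dense, and let $y_l\in Y_l$ be the $l$th coordinate of its $l$th term. Then for every $k$ and every nonempty open set $O\subset Y_k$,
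\begin{equation}\label{dense}
\lambda_{k,1}\circ\dots\circ\lambda_{l-1,1}(y_l)\in O\quad\text{for infinitely many }l>k.
\end{equation}

\begin{theorem}\label{negative}
Let $G$ be a countably infinite locally finite group. There are a free minimal action of $G$ on a compact metrizable space $X$, with the uniform Rokhlin property, and a twist $L$ with $L\otimes L$ trivial, such that $C^*(G\ltimes X;L)$ is a simple unital AH algebra without uniform property $\Gamma$.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1/8$. Choose finite subgroups $\{1\}=G_0\subset G_1\subset\cdots$ with union $G$ whose indices $n_k=[G_{k+1}:G_k]$ satisfy $\prod_k(1-1/n_k)\geq1-\varepsilon$. Carry out the preceding construction with $m_k=n_k-1$. In addition, let $\lambda_{k,n_k}:Y_{k+1}\to Y_k$ be the constant map with value $y_k$, and let $\gamma_{k,n_k}$ be the trivial real line bundle.

Write $G_{k+1}$ as the disjoint union of cosets $G_kt_{k,i}$, $1\leq i\leq n_k$. Let $G_k$ act on $X_k=G_k\times Y_k$ by left translation in the first variable. The maps
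\[
X_{k+1}\longrightarrow X_k,\qquad(gt_{k,i},y)\longmapsto(g,\lambda_{k,i}(y)),\quad g\in G_k,
\]
are surjective and $G_k$-equivariant. Hence $G$ acts freely on $X=\varprojlim X_k$. The $G_k$-translates of the clopen set $\{x: x_k\in\{1\}\times Y_k\}$ partition $X$, and this gives the uniform Rokhlin property.

To see that the action is minimal, let $x\in X$, let $g\in G_k$ and let $O\subset Y_k$ be open and nonempty. Choose $l$ as in (\ref{dense}). Some element of $G_{l+1}$ moves $x_{l+1}$ to a point of the form $(gt_{k,1}\cdots t_{l-1,1}t_{l,n_l},y)$. The image of this point in $X_k$ lies in $\{g\}\times O$. So the orbit of $x$ is dense.

We turn to the twist. Let $\theta_k$ be the real line bundle over $X_{k+1}$ whose fiber at $(gt_{k,i},y)$ is $\gamma_{k,i}(y)$. Put
\[
\xi_k=\theta_0\otimes\dots\otimes\theta_{k-1},
\]
a bundle over $X_k$, with $\xi_0$ trivial. We suppress pull backs and regard all of these as bundles over $X$ as well. For $g\in G_k$ set
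\[
L_{(g,x)}=\Hom_{\mathbf R}(\xi_k(x),\xi_k(gx))\otimes\mathbf C.
\]
Since $\theta_k(gx)=\theta_k(x)$ for $g\in G_k$, the map $u\mapsto u\otimes1$ identifies this line with the one defined using $k+1$. These identifications respect composition, so $L$ is a twist over $G\ltimes X$. The two real isometries $\pm u$ in $L_{(g,x)}$ determine a single unit vector $u\otimes u$, and these vectors form a continuous multiplicative section of $L\otimes L$. Thus $L\otimes L$ is trivial.

Let $A_k$ be the set of sections of $L$ that are supported on $G_k\times X$ and pulled back from $G_k\times X_k$. The groupoid $G_k\ltimes X_k$ is the equivalence relation defined by the projection $X_k\to Y_k$. Hence there is a $*$-isomorphism
\[
\rho_k:A_k\longrightarrow C(Y_k,\End V_k),\qquad V_k(y)=\bigoplus_{g\in G_k}\xi_k(g,y)\otimes\mathbf C.
\]
In particular $A_k$ is a C*-subalgebra of $C^*(G\ltimes X;L)$. Every continuous section of $L_g$ is a uniform limit of sections pulled back from the spaces $X_l$, so $\bigcup_kA_k$ is dense. Splitting $G_{k+1}$ into cosets gives
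\[
V_{k+1}=\bigoplus_{i=1}^{n_k}\lambda_{k,i}^*V_k\otimes\gamma_{k,i},\qquad
\rho_{k+1}(b)=\bigoplus_{i=1}^{n_k}\lambda_{k,i}^*\rho_k(b)\otimes1,\quad b\in A_k.
\]
Finally, $M_k/\rank V_k=\prod_{j<k}(1-1/n_j)\geq1-\varepsilon$. Lemma \ref{limit} applies, with $a$ the identity function in $A_0=C([0,1])$.
\end{proof}

Theorems \ref{positive} and \ref{negative} together give the following.

\begin{corollary}\label{dichotomy}
For a countably infinite amenable group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is not locally finite;
\item $C^*(G\ltimes X;L)$ has uniform property $\Gamma$ for every free minimal action of $G$ with the uniform Rokhlin property on a compact metrizable space $X$, and every twist $L$.
\end{enumerate}
In particular, there is a simple, separable, unital, stably finite, nuclear C*-algebra with a C*-diagonal and without uniform property $\Gamma$.
\end{corollary}

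\section{Untwisted Groupoids}

A twist made from real line bundles comes from an extension of the groupoid by $\{\pm1\}$. The C*-algebra of the extension is the direct sum of the twisted and the untwisted algebras, so it is not simple. We shall repair this by letting the arrow $-1$ interchange a small proportion of the sheets at each stage. Recall that a groupoid is \emph{topologically principal} if the units with trivial isotropy are dense.

\begin{theorem}\label{untwisted}
There is a second countable, Hausdorff, amenable, minimal, topologically principal \'etale groupoid $\mathcal H$, with compact unit space and isotropy groups of order at most two, such that the simple nuclear C*-algebra $C^*(\mathcal H)$ has tracial states but does not have uniform property $\Gamma$.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1/8$ and choose $m_k$ with $\prod_km_k/(m_k+2)\geq1-\varepsilon$. Form $Y_k$, $\lambda_{k,i}$, $\gamma_{k,i}$ and $y_k$ as in Section 3. Put $J_k=\{1,\dots,m_k\}\cup\{+,-\}$. Let both maps $\lambda_{k,\pm}$ be constant with value $y_k$, and let both bundles $\gamma_{k,\pm}$ be trivial. Let $I_0$ be a point, and put $I_{k+1}=I_k\times J_k$ and $Z_k=I_k\times Y_k$. Define surjections $Z_{k+1}\to Z_k$ and real line bundles $\zeta_k$ over $Z_k$, with $\zeta_0$ trivial, by
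\[
(j,i,y)\longmapsto(j,\lambda_{k,i}(y)),\qquad
\zeta_{k+1}(j,i,y)=\zeta_k(j,\lambda_{k,i}(y))\otimes\gamma_{k,i}(y).
\]
Let $Z=\varprojlim Z_k$. For $z\in Z$ write $i_k(z)\in J_k$ for the last letter of the $I_{k+1}$-coordinate of $z_{k+1}$.

Let $H_k$ be the groupoid of triples $(z,u,z')$, where $z,z'\in Z_k$ lie over the same point of $Y_k$ and $u:\zeta_k(z')\to\zeta_k(z)$ is a linear isometry. It is a double cover of $I_k\times I_k\times Y_k$, and so it is a compact \'etale groupoid with unit space $Z_k$. Fix a unit vector in each of the finitely many lines $\zeta_k(j,y_k)$. Each arrow $h$ over $y_k$ then has a sign $\sgn(h)$, and this sign is multiplicative.

We let $H_k$ act on $Z_{k+1}$. If $h=((j,v),u,(j',v))$ and $v=\lambda_{k,i}(y)$, put
\[
h\cdot(j',i,y)=
\begin{cases}
(j,i,y),&1\leq i\leq m_k,\\
(j,\sgn(h)\,i,y),&i=\pm.
\end{cases}
\]
This is a continuous action, and
\[
\varphi_k:H_k\ltimes Z_{k+1}\longrightarrow H_{k+1},\qquad(h,z)\longmapsto(h\cdot z,u\otimes1,z),
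\]
is an injective continuous homomorphism. It is the identity on units and both groupoids are \'etale, so it is open. Through $\varphi_k$ every $H_{k+1}$-space becomes an $H_k$-space. Thus $H_k$ acts compatibly on all $Z_l$ with $l\geq k$, and hence on $Z$. The maps $(h,z)\mapsto(\varphi_k(h,z_{k+1}),z)$ embed $\mathcal H_k=H_k\ltimes Z$ as a compact open subgroupoid of $\mathcal H_{k+1}$. Let $\mathcal H=\bigcup_k\mathcal H_k$, with the inductive limit topology. It is second countable, Hausdorff and \'etale. As an increasing union of compact open subgroupoids, it is amenable.

Let $j\in I_k$, let $O\subset Y_k$ be open and nonempty, and take $l$ as in (\ref{dense}). The entire sheet
\begin{equation}\label{sheet}
\{(j,1,\dots,1,+)\}\times Y_{l+1}\subset Z_{l+1}
\end{equation}
maps into $\{j\}\times O$. Every $H_{l+1}$-orbit meets this sheet, so $\mathcal H$ is minimal.

The only nontrivial arrow of $H_k$ from $z_k$ to itself is $(z_k,-1,z_k)$. It fixes $z_{k+1}$ exactly when $i_k(z)\notin\{+,-\}$, and in that case $\varphi_k$ carries it to $(z_{k+1},-1,z_{k+1})$. Therefore the isotropy group of $z$ in $\mathcal H$ is trivial if $i_l(z)\in\{+,-\}$ for infinitely many $l$, and it has order two otherwise. Since $l$ in (\ref{sheet}) may be taken arbitrarily large, each of the open sets
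\[
\{z: i_l(z)=+\text{ for some }l\geq n\}
\]
is dense. By Baire's theorem $\mathcal H$ is topologically principal. It follows that $C^*(\mathcal H)$ is simple and nuclear, with Cartan subalgebra $C(Z)$ \cite{r}.

It remains to check the hypotheses of Lemma \ref{limit}. Since $H_k$ is compact and \'etale, its convolution algebra $C(H_k)$ is already a C*-algebra. Pulling back along $\mathcal H_k\to H_k$ identifies it with a unital C*-subalgebra $A_k$ of $C^*(\mathcal H)$. These subalgebras increase and have dense union. The image of $f\in A_k$ in $A_{k+1}$ takes the value $f(h)$ at $\varphi_k(h,z)$ and vanishes off the range of $\varphi_k$. Put
\[
V_k(y)=\bigoplus_{j\in I_k}\zeta_k(j,y)\otimes\mathbf C,\qquad
\rho_k(f)(y)=\sum f(z,u,z')\,u,
\]
where the sum runs over the arrows of $H_k$ lying over $y$, and $u$ is regarded as a partial isometry of $V_k(y)$. Then $\rho_k$ is a unital $*$-homomorphism.

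We have $V_{k+1}=\bigoplus_{i\in J_k}\lambda_{k,i}^*V_k\otimes\gamma_{k,i}$. For $f\in A_k$ and $1\leq i\leq m_k$, the formula for $\varphi_k$ shows that $\rho_{k+1}(f)$ acts on the $i$th summand as $\lambda_{k,i}^*\rho_k(f)\otimes1$. Also $M_k/\rank V_k=\prod_{j<k}m_j/(m_j+2)\geq1-\varepsilon$. Let $a\in A_0$ be the identity function on the unit space $Z_0=[0,1]$, extended by zero. Then $\rho_0(a)=\Delta_0$, and Lemma \ref{limit} finishes the proof.
\end{proof}

\section{Examples}

We close with three applications of the preceding theorems.

\bigskip

\noindent\textbf{Example 1} Every free minimal action of $\mathbf Z^n$ has the uniform Rokhlin property \cite{n2}. By Theorem \ref{positive}, $C^*(\mathbf Z^n\ltimes X;L)$ has uniform property $\Gamma$ for every such action and every twist, whatever the mean dimension. For $n=1$, Deaconu, Kumjian and Muhly \cite[Section 3]{dkm} showed that twists correspond to line bundles over $X$, and that the twisted algebra is the Cuntz-Pimsner algebra of the associated bimodule. Hence the Cuntz-Pimsner algebra determined by a minimal homeomorphism of an infinite compact metrizable space and an arbitrary line bundle has uniform property $\Gamma$.

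\bigskip

\noindent\textbf{Example 2} Let $G=\bigoplus_{\mathbf N}\mathbf Z/2$, and take $X$ and $L$ from Theorem \ref{negative}. By Theorem \ref{positive}, the crossed product $C(X)\rtimes G$ has uniform property $\Gamma$, and so does each of its twists by a continuous $2$-cocycle. The algebra $C^*(G\ltimes X;L)$ does not. Thus uniform property $\Gamma$ of an algebra with a C*-diagonal is not determined by the Weyl groupoid. Theorem \ref{positive} also shows that for this $L$ every set $T_d$ is finite.

\bigskip

\noindent\textbf{Example 3} Vaccaro \cite{va} proved uniform property $\Gamma$ for simple, separable, unital, non-elementary, stably finite C*-algebras of stable rank one that have locally finite nuclear dimension, even in a tracial sense. The algebras of Theorem \ref{negative} are limits of homogeneous algebras over finite complexes, so they have locally finite nuclear dimension. Their stable rank is therefore at least two. So every countably infinite locally finite group has a free minimal action with a twist of order two whose algebra does not have stable rank one.

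\begin{thebibliography}{99}

\bibitem{cetw} J. Castillejos, S. Evington, A. Tikuisis and S. White, \emph{Uniform property $\Gamma$}, Int. Math. Res. Not. (2022), 9864--9908.

\bibitem{cetww} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple C*-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem{dkm} V. Deaconu, A. Kumjian and P. Muhly, \emph{Cohomology of topological graphs and Cuntz-Pimsner algebras}, J. Operator Theory \textbf{46} (2001), 251--264.

\bibitem{en} G. A. Elliott and Z. Niu, \emph{Uniform measure equivalence relations, hyperfiniteness, and Cartan pairs}, arXiv:2611.40364.

\bibitem{j} M. Joseph, \emph{Amenable wreath products with non almost finite actions of mean dimension zero}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{ks} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. \textbf{374} (2020), 1--31.

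\bibitem{kt} E. Kessinger and A. S. Toms, \emph{Subquadratic growth and uniform property $\Gamma$}, arXiv:2607.23817.

\bibitem{k} A. Kumjian, \emph{On C*-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{l} X. Li, \emph{Every classifiable simple C*-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{n1} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal. Math. \textbf{146} (2022), 595--672.

\bibitem{n2} Z. Niu, \emph{Comparison radius and mean topological dimension: $\mathbf Z^d$-actions}, Canad. J. Math. \textbf{76} (2024).

\bibitem{o} OpenAI, \emph{Tracial projection methods and uniform property Gamma}, preprint (2026), github.com/openai/math.

\bibitem{r} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

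\bibitem{ta} T. Takeishi, \emph{On nuclearity of C*-algebras of Fell bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 251--268.

\bibitem{t} A. S. Toms, \emph{Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188.

\bibitem{va} A. Vaccaro, \emph{Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.

\bibitem{v1} J. Villadsen, \emph{Simple C*-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\bibitem{v2} J. Villadsen, \emph{On the stable rank of simple C*-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}

\end{document}
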